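\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,geometry,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{ex}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\W}{\mathrm W}
\newcommand{\eps}{\varepsilon}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{\Large\bf The exact order of the Wasserstein distances between linear combinations of independent random variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that, up to constants, the $p$-Wasserstein cost of adding a small centered noise to a random variable is governed by a single modulus of that variable. From this we determine the order of the $p$-Wasserstein distance between an arbitrary linear combination of i.i.d.\ random variables and a fixed finite one. The upper bound sharpens a theorem of Arras, Azmoodeh, Poly and Swan under the same hypotheses. A matching lower bound holds whenever the common law is not singular continuous, and this restriction cannot be dropped. In the second Wiener chaos we compute the rate for every $p\ge1$ and every target of finite rank; it depends only on $p$, on the rank, and on whether the eigenvalues all have the same sign. Three applications follow: a degenerate $U$-statistic, discretized quadratic forms, and the generalized Rosenblatt distribution at an extreme critical exponent.
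\end{abstract}

\tableofcontents

\section{Introduction}

Fix $p\ge1$. The purpose of this paper is to determine, up to multiplicative constants, the Wasserstein distance $\W_p(F,F_\infty)$ (Definition~\ref{def:W}) between random variables of the following kind.

\medskip
\noindent\textbf{Assumption:} The variables $\xi,\xi_1,\xi_2,\dots$ are i.i.d., centered, of variance one, and
\begin{equation}\label{eq:F}
F=\sum_{k\ge1}b_k\xi_k,\qquad F_\infty=\sum_{k=1}^q a_k\xi_k,\qquad \sum_{k\ge1}b_k^2=\sum_{k=1}^qa_k^2=1 .
\end{equation}
The $a_k$ are non-zero, and $u_1,\dots,u_s$ denote their distinct values. One of the following holds.
\begin{itemize}
\item[(A)] The $a_k$ are pairwise distinct, $\xi$ has finite moments of orders $2p$ and $2q+2$, and its cumulants $\kappa_2(\xi),\dots,\kappa_{2q+2}(\xi)$ are non-zero.
\item[(B)] $\xi=(Z^2-1)/\sqrt2$ with $Z$ standard normal. Repetitions among the $a_k$ are allowed.
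\end{itemize}
Constants $c,C>0$, including those implicit in $\asymp$, may depend on $p$, on $(a_k)$ and on the law of $\xi$, but never on $F$.

\medskip
For $p=2$, case (A) is the setting of Arras, Azmoodeh, Poly and Swan \cite{AAPS}. With
\[
\Delta(F)=\sum_{k\ge1}Q(b_k),\qquad Q(x)=x^2\prod_{j=1}^s(x-u_j)^2,
\]
their main result \cite[Theorem 2.4]{AAPS} is
\begin{equation}\label{eq:AAPS}
\W_2(F,F_\infty)\le C\Big(\sqrt{\Delta(F)}+\sum_{r=2}^{q+1}|\kappa_r(F)-\kappa_r(F_\infty)|\Big),
\end{equation}
where the sum can be omitted if the $a_k^2$ are rationally independent. They obtain it by bounding the $\ell^2$ distance $d_\sigma$ between the two coefficient sequences up to rearrangement. In the second Wiener chaos they also prove $\W_2\ge c\Delta$. They leave open whether these bounds are optimal, and whether $\W_2$ is equivalent to $d_\sigma$.

Our answer involves three quantities:
\begin{gather*}
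M(F)=\max_{3\le r\le 2s+2}|\kappa_r(F)-\kappa_r(F_\infty)|,\qquad
\eps(F)=\Big(\min_{|I|=q}\sum_{k\notin I}b_k^2\Big)^{1/2},\\
\omega_p(t)=\W_p(F_\infty,F_\infty+tL),
\end{gather*}
where $L$ is an independent variable with the Laplace density $e^{-|x|}/2$. The modulus $\omega_p$ depends only on the target, and $ct^2\le\omega_p(t)\le Ct$ on $[0,1]$. The main result, Theorem~\ref{thm:main}, states that
\begin{equation}\label{eq:intro}
\W_p(F,F_\infty)\asymp M(F)+\omega_p\big(\eps(F)\big).
\end{equation}
In case (A) one may replace $\eps(F)$ by $\sqrt{\Delta(F)}$. The upper bound needs nothing beyond the Assumption, and neither does the inequality $\W_1\ge cM$. The full lower bound holds as soon as the law of $\xi$ has an atom or a non-zero absolutely continuous component; Example~\ref{ex:sing} shows that it can fail otherwise. As consequences, $\W_2\asymp M$ holds precisely when $F_\infty$ has finite Fisher information, while $\W_2\asymp d_\sigma$ is true when $\xi$ has an atom and false when $\xi$ has a density.

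The proof splits $F$ into its $q$ largest terms and a remainder. The largest terms are within distance $CM(F)$ of the target. The remainder is an independent centered noise of size $\eps(F)$. The coupling used in \cite{AAPS} pays the full size of this noise. We show that the true cost is $\omega_p(\eps(F))$, regardless of the coefficients of the remainder (Theorems~\ref{thm:up} and~\ref{thm:low}).

In the second Wiener chaos the modulus can be computed for all $p$ (Proposition~\ref{prop:omega}). For $p=2$, writing $\eps=\eps(F)$, we find that $\W_2(F,F_\infty)$ is comparable to $M(F)$ plus the following term.
\begin{center}
\begin{tabular}{ccc}
\toprule
rank & all $a_k$ of one sign & both signs occur\\
\midrule
$q=1$ & $\eps^{5/4}$ & --\\
$q=2$ & $\eps^{3/2}$ & $\eps^{3/2}/\sqrt{\log(e/\eps)}$\\
$q=3$ & $\eps^{7/4}$ & $\eps^2\sqrt{\log(e/\eps)}$\\
$q=4$ & $\eps^2\sqrt{\log(e/\eps)}$ & $0$\\
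$q\ge5$ & $0$ & $0$\\
\bottomrule
\end{tabular}
\end{center}
In the same notation, \eqref{eq:AAPS} gives the term $\eps$ in every case.

Section~\ref{sec:app} revisits the three applications of \cite{AAPS}. For the degenerate $U$-statistic, the bound $O(n^{-1/2})$ on $\W_2$ becomes the exact rate $n^{-5/8}$. For quadratic forms built from an $\alpha$-H\"older kernel, $O(n^{-\alpha/2})$ becomes $O(n^{-\alpha})$. For the generalized Rosenblatt distribution at distance $\delta$ from the critical corner, $O(\delta^{1/2})$ becomes the exact rate $\delta^{3/2}/\sqrt{\log(1/\delta)}$.

To place these results, recall that for a Gaussian target the optimal rate in total variation on a fixed chaos is a maximum of two cumulants \cite{NP15}; see \cite{CL} for recent $\W_p$ bounds in that setting. For the targets \eqref{eq:F} in the second chaos, the fact that finitely many cumulants control convergence, and the role of the polynomial $Q$, come from \cite{NPo12,APP}. The Malliavin--Stein method gives $\W_1\le C\sqrt M$ for gamma targets \cite{DP} and variance-gamma targets \cite{ET,G}. The closest work after \cite{AAPS} is that of Azmoodeh, Eichelsbacher and Knichel \cite{AEK} and of Azmoodeh, Eichelsbacher and Th\"ale \cite{AET}. For these two families they prove, within the second chaos, that $M$ is the exact order of a metric defined by twice differentiable test functions, which is weaker than $\W_1$. Section~\ref{sec:compare} says exactly when their estimates persist for $\W_p$.

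Several of our tools are classical. Lemma~\ref{lem:speed} is the one-dimensional form of the Benamou--Brenier bound \cite{BB}. The link between $\W_2$, Gaussian smoothing and Fisher information is well known \cite{OV,AGS}, and Lemmas~\ref{lem:jackson} and~\ref{lem:laplace} are counterparts for other noises and other $p$. The scheme of Section~\ref{sec:noise} is modelled on the direct and strong converse inequalities of approximation theory \cite{DI}.

\begin{definition}\label{def:W}
For real random variables $X,Y\in L^p$, $\W_p(X,Y)$ is the infimum of $\|X'-Y'\|_p$ over all pairs such that $X'$ has the law of $X$ and $Y'$ has the law of $Y$.
\end{definition}

This infimum equals the $L^p(0,1)$ distance between the quantile functions. We use two standard properties (see \cite{BL}): $\W_p$ does not increase when the same independent variable is added to both arguments (\emph{contraction}), and $\W_p^p$ is jointly convex in the two laws (\emph{convexity}). We also use the Marcinkiewicz--Zygmund inequality: for $r\ge2$,
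\begin{equation}\label{eq:MZ}
\Big\|\sum_kc_k\xi_k\Big\|_r\le C_r\|\xi\|_r\qquad\text{whenever }\sum_kc_k^2=1 .
\end{equation}
If $\xi\in L^r$, the variables $|\sum_kc_k\xi_k|^r$ are moreover uniformly integrable. To see this, split $\xi$ into a bounded centered part and a centered part that is small in $L^r$, and apply \eqref{eq:MZ} to them with exponents $2r$ and $r$ respectively.

\section{Wasserstein distances between linear combinations}

\subsection{A general result on centered perturbations}\label{sec:noise}

In this subsection $X\in L^p$ is arbitrary, and the terms of a sum such as $X+tY$ are independent. The letter $N$ denotes a standard normal variable. Put $\omega_p(X;t)=\W_p(X,X+tL)$. If $X$ has a density $f$, put
\[
D_p(X;t)=\sup_{|h|\le t}\|f^{1/p}(\cdot+h)-f^{1/p}\|_{L^p(\R)},\qquad
J_p(X)=\Big(\int_{f>0}|f'|^pf^{1-p}\Big)^{1/p},
\]
the second quantity being defined for absolutely continuous $f$. Thus $J_2^2$ is the Fisher information.

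\begin{lem}\label{lem:speed}
Let $\Phi_\theta$, $0\le\theta\le1$, be the distribution functions of laws on an open interval $I$. Suppose that $(\theta,x)\mapsto\Phi_\theta(x)$ is $C^1$ and that $f_\theta=\partial_x\Phi_\theta>0$ on $I$. Then
\[
\W_p(\Phi_0,\Phi_1)\le\int_0^1\Big(\int_I|\partial_\theta\Phi_\theta|^pf_\theta^{1-p}\,dx\Big)^{1/p}d\theta .
\]
\end{lem}

\begin{proof}
By the implicit function theorem, $\partial_\theta\Phi_\theta^{-1}=-(\partial_\theta\Phi_\theta/f_\theta)\circ\Phi_\theta^{-1}$. Integrate in $\theta$ and apply Minkowski's inequality in $L^p(0,1)$.
\end{proof}

\begin{lem}\label{lem:jackson}
If $X$ has a density and $Y\in L^{2p}$ is centered, then for $t>0$,
\[
\W_p(X,X+tY)\le5p\,(1+\|Y\|_{2p}^2)\,t\,D_p(X;t).
\]
\end{lem}

\begin{proof}
Let $g=f^{1/p}$. For a probability density $k$, the value $(f*k)^{1/p}(x)$ is the norm of $g(x-\cdot)$ in $L^p(k)$. By the reverse triangle inequality, convolution therefore does not increase $D_p$. Replacing $X$ by $X+\eta N$ and letting $\eta\to0$ at the end, we may assume that $f$ is bounded, continuous and positive.

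Let $\Phi_\theta$ be the distribution function of $X+\theta tY$. Let $Y'$ be an independent copy of $Y$, and set $V=Y-Y'$, $g_1=g(x-\theta tY)$, $g_2=g(x-\theta tY')$. Since $\E Y=0$,
\[
\partial_\theta\Phi_\theta(x)=-t\,\E[Yg_1^p]=-\tfrac t2\,\E[V(g_1^p-g_2^p)] .
\]
Now $|g_1^p-g_2^p|\le p|g_1-g_2|(g_1^p+g_2^p)^{1-1/p}$ and $\E[g_1^p+g_2^p]=2f_\theta(x)$. H\"older's inequality gives
\[
|\partial_\theta\Phi_\theta(x)|^pf_\theta(x)^{1-p}\le(pt)^p\,\E\big[|V|^p|g_1-g_2|^p\big].
\]
Integrate in $x$ and use $D_p(X;t|V|)\le(1+|V|)D_p(X;t)$. Lemma~\ref{lem:speed} then bounds the distance by $pt\,D_p(X;t)\,\||V|+V^2\|_p$, and the last norm is at most $1+5\|Y\|_{2p}^2$.
\end{proof}

The next lemma is the reason for choosing the Laplace law.

\begin{lem}\label{lem:laplace}
For $t>0$ we have $t^2J_p(X+tL)\le e^2\,\omega_p(X;t)$.
\end{lem}

\begin{proof}
By scaling, take $t=1$. Let $\Phi$ and $\Psi$ be the distribution functions of $X$ and $X+L$. The density $f(x)=\frac12\E e^{-|x-X|}$ of $X+L$ is positive and Lipschitz, and almost everywhere
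\[
|f'|\le f,\qquad f'=\Psi-\Phi .
\]
Both relations are immediate for constant $X$, and follow in general by averaging. The monotone map $T=\Phi^{-1}\circ\Psi$ satisfies $T(y)\le x$ if and only if $\Psi(y)\le\Phi(x)$. By Fubini's theorem,
\[
\omega_p(X;1)^p=\int|T(y)-y|^pf(y)\,dy=\int\!\!\int_{A_x}p|x-y|^{p-1}f(y)\,dy\,dx,
\]
where $A_x=\{y:\ y<x<T(y)\text{ or }T(y)\le x<y\}$.

Fix $x$ at which the two relations hold, and let $r=|f'(x)|/(ef(x))<1$. On $[x-1,x+1]$ we have $f(x)/e\le f\le ef(x)$. Hence $|y-x|<r$ implies $|\Psi(y)-\Psi(x)|<|\Psi(x)-\Phi(x)|$, so that $\Psi(y)-\Phi(x)$ has the sign of $f'(x)$. Thus $A_x$ contains $(x-r,x)$ if $f'(x)>0$, and $(x,x+r)$ if $f'(x)<0$. The inner integral is therefore at least $r^pf(x)/e=e^{-p-1}|f'(x)|^pf(x)^{1-p}$.
\end{proof}

\begin{thm}\label{thm:up}
For every $X\in L^p$, every centered $Y\in L^{2p}$ and every $t>0$,
\[
\W_p(X,X+tY)\le40\,(1+\|Y\|_{2p}^2)\,\omega_p(X;t).
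\]
\end{thm}

\begin{proof}
Let $X'=X+tL$. By contraction, $\W_p(X,X+tY)\le2\omega_p(X;t)+\W_p(X',X'+tY)$. Since $D_p(X';t)\le tJ_p(X')/p$, Lemmas~\ref{lem:jackson} and~\ref{lem:laplace} bound the last term by $5e^2(1+\|Y\|_{2p}^2)\omega_p(X;t)$.
\end{proof}

Taking $Y=\lambda L$ gives
\begin{equation}\label{eq:doubling}
\omega_p(X;\lambda t)\le C_p(1+\lambda^2)\,\omega_p(X;t)\qquad(\lambda,t\ge0).
\end{equation}
The variables $X$ and $X+L$ have different characteristic functions, so $\omega_p(X;1)>0$. Hence \eqref{eq:doubling} and the obvious coupling yield
\begin{equation}\label{eq:range}
c_{X,p}\,t^2\le\omega_p(X;t)\le\|L\|_p\,t\qquad(0\le t\le1).
\end{equation}

We now reverse Theorem~\ref{thm:up} for the noises
\begin{equation}\label{eq:Y}
Y=\sum_{k\ge1}c_k\xi_k,\qquad\sum_{k\ge1}c_k^2=1 .
\end{equation}
We need a uniform version of Prokhorov's central limit theorem in total variation. Statements of this type and the splitting argument behind them are known (see \cite{NPo15}); here is a short proof of the one we use.

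\begin{lem}\label{lem:clt}
Suppose that the law of $\xi$ has a non-zero absolutely continuous component. Let $Y_1,Y_2,\dots$ be independent copies of \eqref{eq:Y}, and $T_n=(Y_1+\dots+Y_{2n})/\sqrt{2n}$. Then $\dtv(T_n,N)\to0$, uniformly in $(c_k)$.
\end{lem}

\begin{proof}
Let $(c_k)$ depend on $n$ in an arbitrary way. Write $T_n=\sum_je_j\zeta_j$, where the $\zeta_j$ are independent copies of $(\xi_1+\xi_2)/\sqrt2$, $\sum e_j^2=1$ and $\max e_j^2\le1/n$. The law of $\xi$ dominates a non-zero measure with bounded density, and the convolution square of that density is continuous. So we may write $\zeta_j=B_jU_j+(1-B_j)U_j'$ with all variables independent, where the $B_j$ are Bernoulli with a fixed parameter $\beta>0$ and the $U_j$ have a fixed law with $J_2(U_1)<\infty$.

Choose a finite set $A$ with $\sum_Ae_j^2\ge1/2$. By Chebyshev's inequality, $\sum_Ae_j^2B_j\ge\beta/4$ outside an event of probability $C/n$. Given such $(B_j)_{j\in A}$, the variable $T_n$ is the sum of $\sum_Ae_jB_jU_j$ and an independent term. Stam's inequality \cite{S}, which says that $J_2^{-2}$ is superadditive on independent sums, bounds $J_2$ of the first sum by $2J_2(U_1)/\sqrt\beta$. As $J_1\le J_2$, we get $\dtv(T_n,T_n+y)\le C|y|+C/n$ for all $y\in\R$, whence
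\[
\dtv(T_n,T_n+\eta N)\le C\eta+C/n .
\]
By Lindeberg's theorem $T_n\to N$ in law. For fixed $\eta>0$ the density of $T_n+\eta N$ thus converges pointwise, hence in $L^1$, to that of $\sqrt{1+\eta^2}\,N$. Let $n\to\infty$ and then $\eta\to0$.
\end{proof}

\begin{thm}\label{thm:low}
Let $\xi\in L^{2p}\cap L^4$ be centered with variance one, and let $Y$ be as in \eqref{eq:Y}.
\begin{itemize}
\item[(a)] If the law of $\xi$ has a non-zero absolutely continuous component, then
\[
\W_p(X,X+tY)\ge c\,\omega_p(X;t)\qquad\text{for all }X\in L^p,\ t>0,
\]
where $c>0$ depends only on $p$ and the law of $\xi$.
\item[(b)] If $X$ has an atom, then $\W_1(X,X+tY)\ge ct$ for $0<t\le t_0$, where $c,t_0>0$ depend only on the laws of $X$ and $\xi$.
\end{itemize}
\end{thm}

\begin{proof}
(a) We use the classical approximation of $L$ by geometric sums. Let $\mathcal E$ be an independent standard exponential variable, and put
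\[
\tau_m=2\lceil m\mathcal E\rceil,\qquad S_m=m^{-1/2}(Y_1+\dots+Y_{\tau_m}).
\]
The variable $\sqrt{2\mathcal E}\,N$ has the law of $L$. Conditioning on $\mathcal E$, Lemma~\ref{lem:clt} and dominated convergence give $\dtv(S_m,L)\to0$ uniformly in $(c_k)$. Since $\tau_m/m\le2\mathcal E+2$, the same conditioning and the remark after \eqref{eq:MZ} show that $|S_m|^{2p}$ is uniformly integrable over $m$ and $(c_k)$.

Let $h$ be the density of the absolutely continuous part of the law of $S_m$. Let $\nu$ be the symmetric measure with density $\min\{h(x),h(-x),e^{-|x|}/2\}$, and $\eta=1-\nu(\R)$. Then $\eta\le2\dtv(S_m,L)$, and we can write
\[
\mathcal L(S_m)=\nu+\eta\,\mathcal L(V_1),\qquad\mathcal L(L)=\nu+\eta\,\mathcal L(V_2)
\]
(with $V_1=V_2=0$ if $\eta=0$). The variables $V_1,V_2$ are centered because $\nu$ is symmetric. By uniform integrability, $\eta\,\E|V_i|^{2p}\to0$ uniformly in $(c_k)$. Convexity, the triangle inequality through $X$, and Theorem~\ref{thm:up} give
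\begin{align*}
\W_p(X+tS_m,X+tL)&\le\eta^{1/p}\,\W_p(X+tV_1,X+tV_2)\\
&\le40\,\eta^{1/p}\big(2+\|V_1\|_{2p}^2+\|V_2\|_{2p}^2\big)\,\omega_p(X;t).
\end{align*}
Fix $m$, depending only on $p$ and the law of $\xi$, so that the coefficient of $\omega_p(X;t)$ is at most $1/2$. Then $\omega_p(X;t)\le2\W_p(X,X+tS_m)$ for all $t$.

By contraction and the triangle inequality, $\W_p(X,X+t\sum_{i\le j}Y_i)\le j\,\W_p(X,X+tY)$. Mixing over $j=\tau_m$ yields
\[
\omega_p(X;\sqrt m\,t)\le2\|\tau_m\|_p\,\W_p(X,X+tY),
\]
and \eqref{eq:doubling} finishes the proof.

(b) Let $\beta=\P(X=x_0)>0$. Testing with the $1$-Lipschitz function $(t-|x-x_0|)_+$ gives
\[
t^{-1}\W_1(X,X+tY)\ge\beta\,\E\min(|Y|,1)-\P\big(0<|X-x_0|\le t(1+|Y|)\big).
\]
Since $\E Y^2=1$ and $\E Y^4\le C$, the first term is bounded below by the Paley--Zygmund inequality. The second tends to $0$ with $t$, uniformly in $(c_k)$.
\end{proof}

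\subsection{From coefficients to cumulants: the main theorem}

We return to the Assumption. Rearranging the $b_k$ does not change the law of $F$. So we suppose that $b_1,\dots,b_q$ are the $q$ largest in modulus, listed in an order that minimizes $\sum_{k\le q}(b_k-a_k)^2$. Then $\eps(F)^2=\sum_{k>q}b_k^2$. With $I_j=\{k\le q:a_k=u_j\}$, set
\[
d(F)^2=\sum_{k\le q}(b_k-a_k)^2+\eps(F)^2,\qquad
H(F)=\sum_{j=1}^s\Big|\sum_{k\in I_j}(b_k-a_k)\Big|+d(F)^2 .
\]
We drop the argument $F$ when convenient. Recall that $\kappa_r(F)=\kappa_r(\xi)\sum_kb_k^r$, and that $\kappa_r(\xi)\ne0$ for $2\le r\le2s+2$ in both cases (A) and (B).

\begin{lem}\label{lem:H}
We have $H(F)\asymp M(F)$ and $H(F)\le C\,\W_1(F,F_\infty)$.
\end{lem}

\begin{proof}
Taylor's formula for $x^r$ gives $M\le CH$. If one of the other two inequalities fails, there are $F_n=\sum_kb_{n,k}\xi_k$ with $H_n=H(F_n)>0$ such that
\begin{equation}\label{eq:contra}
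M(F_n)=o(H_n)\qquad\text{or}\qquad\W_1(F_n,F_\infty)=o(H_n).
\end{equation}
As $H$ is bounded, $M(F_n)\to0$ in both cases. In the second case this follows from convergence in law and the uniform integrability of $|F_n|^{2s+2}$.

\emph{Step 1: $d(F_n)\to0$.} The probability measures $\mu_n=\sum_kb_{n,k}^2\delta_{b_{n,k}}$ live on $[-1,1]$, and their moments up to order $2s$ converge to those of $\mu=\sum_ka_k^2\delta_{a_k}$. Any weak limit point integrates $\prod_j(x-u_j)^2$ to zero, so it is carried by $\{u_1,\dots,u_s\}$. Its moments up to order $s-1$ then identify it as $\mu$. Thus $\mu_n\to\mu$.

For small $\eta>0$, the $\mu_n$-mass of $(u_j-\eta,u_j+\eta)$ tends to $|I_j|u_j^2$, and each coefficient in this interval contributes $u_j^2+O(\eta)$. So for large $n$ the interval contains exactly $|I_j|$ coefficients. The sum of squares of the coefficients outside these $s$ intervals tends to $0$. Since $\eta$ is arbitrary, $d(F_n)\to0$.

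\emph{Step 2: linearization.} Along a subsequence,
\[
\frac1{H_n}\sum_{k\in I_j}(b_{n,k}-a_k)\to\sigma_j,\qquad
\frac1{H_n}\sum_{k\in I_j}(b_{n,k}-a_k)^2\to\tau_j,\qquad
\frac{\eps(F_n)^2}{H_n}\to\tau_0,
\]
where $\tau_j\ge0$ and $\sum_{j=1}^s|\sigma_j|+\sum_{j=0}^s\tau_j=1$. Put $u_0=0$. For every complex $g\in C^2[-1,1]$ with $g(0)=g'(0)=0$, Step 1 and Taylor's formula give
\begin{equation}\label{eq:Lambda}
\frac1{H_n}\Big(\sum_kg(b_{n,k})-\sum_kg(a_k)\Big)\longrightarrow
\Lambda g:=\sum_{j=1}^s\sigma_jg'(u_j)+\frac12\sum_{j=0}^s\tau_jg''(u_j).
\end{equation}

\emph{Step 3: $\Lambda(x^r)=0$ for $2\le r\le2s+2$.} In the first case of \eqref{eq:contra} this is immediate. In the second, let $\psi(t)=\log\E e^{it\xi}$, which is $C^{2s+2}$ near $0$, and let $g_t(x)=\psi(tx)$ for small $t$. Then $\E e^{itF_n}=\exp\sum_kg_t(b_{n,k})$, while
\[
|\E e^{itF_n}-\E e^{itF_\infty}|\le|t|\,\W_1(F_n,F_\infty)=o(H_n).
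\]
So \eqref{eq:Lambda} forces $\Lambda g_t=0$ for all small $t$. Expanding $\psi'$ and $\psi''$ at $0$ gives
\[
0=\Lambda g_t=\sum_{r=2}^{2s+2}\frac{\kappa_r(\xi)(it)^r}{r!}\,\Lambda(x^r)+o(t^{2s+2}),
\]
which proves the claim.

In particular $\Lambda Q=0$. Since $Q'(u_j)=0$ and $Q''(u_j)>0$ for $0\le j\le s$, all the $\tau_j$ vanish. Then $\sum_j\sigma_ju_j^{r-1}=0$ for $2\le r\le s+1$, and this Vandermonde system forces all the $\sigma_j$ to vanish. This contradicts the normalization in Step 2.
\end{proof}

\begin{lem}\label{lem:head}
The variable $G=\sum_{k\le q}b_k\xi_k$ satisfies $\W_p(G,F_\infty)\le CH(F)$.
\end{lem}

\begin{proof}
In case (A), $\|G-F_\infty\|_p\le C\sum_{k\le q}|b_k-a_k|\le CH$.

In case (B) we may assume that $d$ is small, since the distance is bounded. By independence it is enough to treat one block $I=I_j$. Let $m=|I|$, and let $\bar b$ be the mean of the $b_k$, $k\in I$. Replacing $u_j$ by $\bar b$ costs at most $C|\bar b-u_j|\le CH$. It remains to compare $\sum_Ib_k(Z_k^2-1)$ with $\bar b\sum_I(Z_k^2-1)$, whose constant terms agree. Write
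\[
\sum_Ib_kZ_k^2=\bar b\,R(1+\zeta),\qquad R=\sum_IZ_k^2,\qquad\zeta=\sum_I\Big(\frac{b_k}{\bar b}-1\Big)\frac{Z_k^2}R .
\]
The variable $\zeta$ is independent of $R$, centered, and bounded by $Cd$.

Let $\Phi$ and $f$ be the distribution function and density of $R$. The derivative of $z\mapsto\Phi(x/(1+z))$ is a constant times $x^{m/2}(1+z)^{-m/2-1}e^{-x/(2+2z)}$. For $|z|\le1/(2p)$, the second derivative is therefore bounded by $Cx(1+x)e^{x/(4p)}f(x)$. Since $\E\zeta=0$, the distribution function $\Phi_1$ of $R(1+\zeta)$ satisfies
\[
|\Phi_1(x)-\Phi(x)|\le Cd^2\,x(1+x)e^{x/(4p)}f(x)\qquad(x>0).
\]
Apply Lemma~\ref{lem:speed} to $\Phi_\theta=(1-\theta)\Phi+\theta\Phi_1$, for which $f_\theta\ge(1-\theta)f$. We obtain
\[
\W_p(R,R(1+\zeta))\le Cd^2\big(\E[R^p(1+R)^pe^{R/4}]\big)^{1/p}\le CH .\qedhere
\]
\end{proof}

\begin{thm}\label{thm:main}
Under the Assumption, the following statements hold.
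\begin{itemize}
\item[(i)] For every $F$,
\[
c\,M(F)\le\W_1(F,F_\infty)\le\W_p(F,F_\infty)\le C\big(M(F)+\omega_p(\eps(F))\big).
\]
\item[(ii)] If the law of $\xi$ has an atom or a non-zero absolutely continuous component, then for every $F$,
\[
\W_p(F,F_\infty)\asymp M(F)+\omega_p(\eps(F)).
\]
\item[(iii)] With no further condition on $\xi$, for $0<t\le1$,
\[
\sup\{\W_p(F,F_\infty):M(F)\le t\}\asymp\omega_p(\sqrt t).
\]
\end{itemize}
In case (A), statements (i) and (ii) remain true with $\sqrt{\Delta(F)}$ in place of $\eps(F)$.
\end{thm}

\begin{proof}
Write $F=G+\eps Y$, where $Y$ is of the form \eqref{eq:Y} and independent of $\xi_1,\dots,\xi_q$. By contraction and Lemmas~\ref{lem:H} and~\ref{lem:head},
\[
\big|\W_p(F,F_\infty)-\W_p(F_\infty+\eps Y,F_\infty)\big|\le\W_p(G,F_\infty)\le CM .
\]
Lemma~\ref{lem:H} also gives $M\le C\W_1(F,F_\infty)$. Together these inequalities show that
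\begin{equation}\label{eq:reduction}
\W_p(F,F_\infty)\asymp M+\W_p(F_\infty,F_\infty+\eps Y).
\end{equation}
Note also that $\eps^2\le H\le CM$.

Part (i) now follows from Theorem~\ref{thm:up}. If $\xi$ has an absolutely continuous component, (ii) follows from Theorem~\ref{thm:low}(a). If $\xi$ has an atom, so does $F_\infty$. Then (ii) follows from Theorem~\ref{thm:low}(b) and \eqref{eq:range} when $\eps\le t_0$, and from $M\ge ct_0^2$ when $\eps>t_0$.

The upper bound in (iii) follows from (i), $\eps^2\le CM$, \eqref{eq:doubling} and \eqref{eq:range}. For the lower bound take
\[
F_n=\sqrt{1-\eps^2}\,F_\infty+\frac\eps{\sqrt n}\sum_{k=q+1}^{q+n}\xi_k,\qquad\eps=c_0\sqrt t .
\]
If $c_0$ is small, then $\eps(F_n)=\eps$ and $M(F_n)\le C\eps^2\le t$. By \eqref{eq:reduction} and the central limit theorem, $\liminf_n\W_p(F_n,F_\infty)\ge c\,\W_p(F_\infty,F_\infty+\eps N)$. This is at least $c\,\omega_p(\sqrt t)$, by Theorem~\ref{thm:low}(a) for Gaussian noise and \eqref{eq:doubling}.

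Finally, in case (A) we have $\sqrt\Delta\le Cd\le C(H+\eps)$. By \eqref{eq:doubling} and \eqref{eq:range}, $\omega_p(\sqrt\Delta)\le C(M+\omega_p(\eps))$. Conversely, if $\eps\le\frac12\min_k|a_k|$, then $Q(b_k)\ge cb_k^2$ for $k>q$, so $\eps\le C\sqrt\Delta$. For larger $\eps$ we have $M\ge c$. In either case $\omega_p(\eps)\le C(M+\omega_p(\sqrt\Delta))$.
\end{proof}

Let $d_\sigma$ be the infimum of the $\ell^2$ distances between $(a_1,\dots,a_q,0,\dots)$ and the rearrangements of $(b_k)$. Clearly $M+\eps\le Cd_\sigma$, and in case (A) also $d_\sigma\le d\le C(M+\eps)$. Both forms of \eqref{eq:AAPS} are upper bounds for $d_\sigma$, so Theorem~\ref{thm:main}(i) is, up to constants, never weaker than either. Since $\Delta\le Cd^2\le CM$, it also contains the lower bound of \cite[Proposition 2.4]{AAPS}. The next corollary describes the two extreme regimes.

\begin{cor}\label{cor:regimes}
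\begin{itemize}
\item[(a)] The estimate $\W_p(F,F_\infty)\asymp M(F)$ holds if and only if $F_\infty$ has a density $f$ such that $f^{1/p}$ has a weak derivative in $L^p$ (for $p>1$), or $f$ has bounded variation (for $p=1$). For $p=2$ this is finiteness of the Fisher information.
\item[(b)] If $\xi$ has an atom, then $\W_p(F,F_\infty)\asymp d_\sigma$. If $F_\infty$ has a density, then the ratio $\W_p(F,F_\infty)/d_\sigma$ takes arbitrarily small values.
\end{itemize}
\end{cor}

\begin{proof}
(a) By parts (i) and (iii) of the theorem, the estimate is equivalent to $\omega_p(t)=O(t^2)$. The stated regularity gives $D_p(F_\infty;t)=O(t)$, and Lemma~\ref{lem:jackson} applies. Conversely, suppose that $\omega_p(t)=O(t^2)$, and let $g_t^p$ be the density of $F_\infty+tL$. Then $\|g_t\|_p=1$, and $\|g_t'\|_p\le C$ by Lemma~\ref{lem:laplace}. So the $g_t$ are uniformly bounded. By the Arzel\`a--Ascoli theorem (Helly's theorem if $p=1$), they converge almost everywhere, along a sequence $t\to0$, to a function $g$ with the stated regularity. Testing against compactly supported functions shows that $g^p$ is the density of $F_\infty$.

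(b) If $\xi$ has an atom, we are in case (A), and $\omega_p(t)\asymp t$ by Theorems~\ref{thm:up} and~\ref{thm:low}(b). Hence $\W_p\asymp M+\eps\asymp d_\sigma$. If $F_\infty$ has a density, then $\omega_p(t)=o(t)$ by Lemma~\ref{lem:jackson} and the continuity of translations in $L^p$. For $F=\sqrt{1-t^2}F_\infty+t\xi_{q+1}$ and $t\to0$, we get $\W_p=o(t)$ and $d_\sigma\ge t$.
\end{proof}

\begin{ex}\label{ex:sing}
Part (ii) of Theorem~\ref{thm:main} can fail for a singular continuous law. Let $h_0=1/10$ and $h_{n+1}=h_n^6$. Let $X=\sum_{n\ge0}X_n$ with independent terms, where $X_0$ is centered with values in $\{-1,2\}$ and $X_{n+1}$ is uniform on $h_{n+1}\mathbb Z\cap[-h_n^2,h_n^2]$. Then $\kappa_3(X)>0>\kappa_4(X)$, so $\xi=X/\|X\|_2$ satisfies (A) with $q=1$, $a_1=1$, $p=2$.

Take $t=h_n^5$, and let $X'$ be an independent copy of $X$. The variable $V=t(X_0'+\dots+X_n')$ is centered, lies in $h_{n+1}\mathbb Z\cap[-3t,3t]$, and is within $2h_n^7$ of $tX'$. The distribution functions of $X_{n+1}$ and $X_{n+1}+V$ agree except within $O(t)$ of $\pm h_n^2$. Their quantile functions thus differ by at most $3t$, and only on a set of measure $O(h_n^3)$. Hence $F=\sqrt{1-t^2}\,\xi_1+t\xi_2$ satisfies $\W_2(F,\xi_1)=O(h_n^{13/2})$.

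On the other hand, $X$ is within $2h_{n+1}^2$ of the lattice $h_{n+1}\mathbb Z$, whereas the mean distance of $X+tL$ to this lattice is at least $ch_{n+1}$. So $\omega_2(\eps(F))=\omega_2(t)\ge ch_n^6$.
\end{ex}

\subsection{Explicit rates in the second Wiener chaos}

We now assume (B). Every element of the second Wiener chaos with unit variance has the law of some $F$ in \eqref{eq:F}, the $b_k$ being the normalized eigenvalues of its kernel \cite[Section 2.7.4]{NPbook}. Call the target \emph{definite} if all the $a_k$ have the same sign, and \emph{indefinite} otherwise. Theorem~\ref{thm:main}(ii) applies, and it remains to compute the modulus.

\begin{prop}\label{prop:omega}
Let $0<t\le1$ and $\ell=\log(e/t)$. Then
\[
\omega_p(t)\asymp
\begin{cases}
t^{1+q/(2p)}&\text{definite, }q<2p,\\
t^2\ell^{1/p}&\text{definite, }q=2p>2,\\
t^2\ell&\text{indefinite, }q=2,\ p=1,\\
t^{1+1/p}\ell^{1/p-1}&\text{indefinite, }q=2,\ p>1,\\
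t^2\ell^{1/2}&\text{indefinite, }q=3,\ p=2,\\
t^{3/2+1/p}&\text{indefinite, }q=3,\ p>2,\\
t^2&\text{in all other cases.}
\end{cases}
\]
\end{prop}

\begin{proof}
By \eqref{eq:doubling} we may take $t$ small and replace $F_\infty$ by $X=\sum_ka_kZ_k^2$ or by $-X$. Let $f$ be the density of $X$, $g=f^{1/p}$, and let $f_t(x)=\E f(x-tL)$ be the density of $X+tL$. Write $D=D_p(X;t)$ and $J=J_p(X+tL)$. By Lemmas~\ref{lem:jackson} and~\ref{lem:laplace} and by \eqref{eq:range},
\begin{equation}\label{eq:sandwich}
c\,t^2\max(1,J)\le\omega_p(X;t)\le C\,tD .
\end{equation}

In polar coordinates $X=RA$, where $R$ has the $\chi^2_q$ density $\chi$, and $A$ is independent of $R$ and almost surely non-zero. Thus $f(x)=\E[|A|^{-1}\chi(x/A)]$. As $y\chi(y)$ and $y^2\chi'(y)$ are bounded, $f$ is $C^1$ away from $0$, and
\[
xf'(x)=\tfrac12f(x)\,\E[q-2-R\mid X=x].
\]
By Jensen's inequality, $\int_{|x|>\eta}|g'|^p<\infty$ for every $\eta>0$. Only the behaviour at the origin matters, therefore, in the estimate
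\begin{equation}\label{eq:split}
\|g(\cdot+t)-g\|_p^p\le\int_{|x|\le2t}|g(x+t)-g(x)|^p\,dx+t^p\int_{|x|\ge t}|g'|^p\,dx .
\end{equation}
Our bounds for \eqref{eq:split} will be increasing for small $t$, so they also bound $D^p$.

\emph{Definite case.} Take all $a_k>0$. Then $A$ is bounded above and away from $0$, and
\begin{equation}\label{eq:psi}
f(x)=x^{q/2-1}\psi(x)\mathbf 1_{x>0},\qquad\psi(x)=c_q\,\E\big[A^{-q/2}e^{-x/(2A)}\big].
\end{equation}
On $[0,\infty)$ the function $\psi$ is smooth and positive, and $\psi,\psi'$ are bounded. By \eqref{eq:split},
\[
D^p\le Ct^{q/2}+Ct^p\Big(1+|q-2|\int_t^1x^{q/2-1-p}\,dx\Big),
\]
which gives all the upper bounds. For $x<0$ we have $f_t'=f_t/t$, so
\[
J^p\ge t^{-p}\,\P(X+tL<0)\ge ct^{q/2-p}.
\]
This settles the case $q<2p$. If $q=2p>2$, then $f_t(0)\le Ct^{p-1}$ and $f_t(x)\ge cx^{p-1}$ on $[0,1]$. For a large constant $K$, Hardy's inequality gives
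\[
J^p\ge c\int_0^\infty\frac{|f_t^{1/p}(x)-f_t^{1/p}(0)|^p}{x^p}\,dx\ge c\int_{Kt}^1\frac{dx}x\ge c\ell .
\]

\emph{Indefinite case, $q=2$.} Here $f$ is a variance-gamma density, a constant multiple of $e^{\lambda x}K_0(\kappa|x|)$ with $|\lambda|<\kappa$ (see \cite{G}). By the expansion of the Bessel function $K_0$ at the origin,
\[
f(x)=c_0\log(1/|x|)+r(x),\qquad|f'(x)|\le C/|x|\quad(0<|x|\le1),
\]
where $c_0>0$ and $r$ is continuous on $\R$ with $|r(x)|\le C(1+|x|)$. On $[-3t,3t]$ we have $f\ge c\ell$. So for $|x|\le2t$,
\[
|g(x+t)-g(x)|\le C\ell^{1/p-1}\big(1+\big|\log|1+t/x|\big|\big),
\]
and \eqref{eq:split} gives
\[
D^p\le Ct\ell^{1-p}+Ct^p\int_t^1x^{-p}\log^{1-p}(e/x)\,dx .
\]
This is $O(t\ell)$ for $p=1$ and $O(t\ell^{1-p})$ for $p>1$.

For the lower bounds, note that $f_t\asymp\ell$ on $[-t,0]$. If $p=1$, then $J\ge f_t(0)\ge c\ell$. Moreover, as $t\to0$,
\[
f_t(0)-f_t(-t)\longrightarrow c_0\,\E\big[\log|1+L|-\log|L|\big].
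\]
The limit is positive, because $\P(|1+L|\le y)<\P(|L|\le y)$ for all $y>0$. For $p>1$, H\"older's inequality now gives
\[
J^p\ge|f_t(0)-f_t(-t)|^p\Big(\int_{-t}^0f_t\Big)^{1-p}\ge c\,(t\ell)^{1-p}.
\]

\emph{Indefinite case, $q=3$.} Take $a_1,a_2>0>a_3$. Then $f=(\psi\mathbf 1_{x>0})*w$, where $\psi$ is given by \eqref{eq:psi} for $a_1Z_1^2+a_2Z_2^2$, and $w(x)=c|x|^{-1/2}e^{-x/(2a_3)}\mathbf 1_{x<0}$. So $f$ is bounded, positive and absolutely continuous, and uniformly on $\R$,
\begin{equation}\label{eq:three}
f'=\psi(0)w+(\psi'\mathbf 1_{x>0})*w=\psi(0)w+O(1).
\end{equation}
Hence $D^p\le Ct^{1+p/2}+Ct^p\int_t^1x^{-p/2}dx$. For $-1<x<-t$, restricting to the event $0<L<1$ gives $f_t'(x)\ge c|x|^{-1/2}-C$. As $f_t\le C$, we get $J^p\ge c\int_t^{x_0}x^{-p/2}dx$ for some fixed $x_0>0$. The two sides of \eqref{eq:sandwich} match.

\emph{Indefinite case, $q\ge4$.} By contraction it suffices to treat $q=4$, and we may take $a_1,a_2>0>a_3$. The density $f$ is continuous and positive. Convolving \eqref{eq:three} with the density of $a_4Z_4^2$ gives $|f'(x)|\le C\log(e/|x|)$ for $|x|\le1$. So $g'\in L^p$ and $D\le Ct$.
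\end{proof}

Taking $p=2$ and recalling that $\eps^2\le CM$, we obtain the table in the Introduction.

\begin{rem}
For $F=\sqrt{1-a}\,\xi_1+\sqrt a\,\xi_2$, $F_\infty=\xi_1$ and small $a$, the results of \cite[Section 2.4]{AAPS} place $\W_2$ between $ca^{3/4}$ and $Ca^{1/2}$. The true order is $a^{5/8}$, and $a^{3/4}$ is the order of $\W_1$.
\end{rem}

\subsection{Comparison with optimal gamma and variance-gamma approximation}\label{sec:compare}

Let $d_2(F,F_\infty)$ be the supremum of $|\E h(F)-\E h(F_\infty)|$ over functions with $|h'|,|h''|\le1$, so that $d_2\le\W_1$. The main theorems of \cite{AEK} and \cite{AET} state that $d_2(F,F_\infty)\asymp M(F)$ when $F$ is in the second chaos and the target is centered gamma or centered variance-gamma. They involve cumulants up to order four and six respectively. The targets in these families that belong to the second chaos are, up to scaling,
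\[
\sum_{k=1}^\nu(Z_k^2-1)\qquad\text{and}\qquad
\alpha\sum_{k=1}^r(Z_k^2-1)-\beta\sum_{k=r+1}^{2r}(Z_k^2-1),\quad\alpha,\beta>0 .
\]
They fall under (B) with $s=1$ and $s=2$, so our $M$ involves the same cumulants. Theorem~\ref{thm:main} and Proposition~\ref{prop:omega} give the following.

\begin{cor}
For the gamma target, $\W_p\asymp M$ holds if and only if $\nu>2p$ or $(\nu,p)=(2,1)$. For the variance-gamma target, it holds for every $p$ if $r\ge2$, and for no $p$ if $r=1$. The supremum of $\W_1(F,F_\infty)$ subject to $M(F)\le t\le1$ is of order $t^{3/4}$ when $\nu=1$, and of order $t\log(e/t)$ when $r=1$.
\end{cor}

Thus, for these targets, the optimal four and six moment theorems extend from $d_2$ to $\W_1$ with exactly two exceptions. In every case the known order $\sqrt M$ for $\W_1$ is improved. Stein's method retains two advantages: it applies to variables not of the form \eqref{eq:F}, and it can give explicit constants \cite{G}, whereas ours come from the compactness argument in Lemma~\ref{lem:H}.

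\section{Applications}\label{sec:app}

Throughout this section $\xi_k=(Z_k^2-1)/\sqrt2$, and constants may depend on the fixed parameters of each example.

\subsection{A degenerate $U$-statistic}

Let $a\ne0$ and $U_n=\frac{2a}{n(n-1)}\sum_{1\le i<j\le n}Z_iZ_j$. Corollary 3.1 of \cite{AAPS} gives $\W_2(nU_n,a(Z_1^2-1))=O(n^{-1/2})$.

\begin{cor}
For every $p\ge1$, $\W_p\big(nU_n,a(Z_1^2-1)\big)\asymp n^{-\frac12-\frac1{4p}}$.
\end{cor}

\begin{proof}
We have $nU_n=\frac a{n-1}\big((\sum_iZ_i)^2-\sum_iZ_i^2\big)$. By an orthogonal change of variables, this has the law of
\[
a(Z_1^2-1)-\frac a{n-1}\sum_{k=2}^n(Z_k^2-1)=a\sqrt2\,\Big(\xi_1+\frac Y{\sqrt{n-1}}\Big),
\]
with $Y$ of the form \eqref{eq:Y} and independent of $\xi_1$. Apply Theorems~\ref{thm:up} and~\ref{thm:low}(a), and Proposition~\ref{prop:omega} with $q=1$.
\end{proof}

\subsection{Quadratic forms with a H\"older kernel}

Let $e_1,\dots,e_q$ be orthonormal in $L^2(0,1)$ and $\alpha$-H\"older on $[0,1]$, with $0<\alpha\le1$. Let $A_n$ be the $n\times n$ matrix with entries $\frac1n\sum_ma_me_m(\frac in)e_m(\frac jn)$. Let $F_n$ be the Gaussian quadratic form with matrix $A_n$, centered and normalized to unit variance. Corollary 3.2 of \cite{AAPS} gives $\W_2(F_n,F_\infty)=O(n^{-\alpha/2})$.

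\begin{cor}
For every $p\ge1$, $\W_p(F_n,F_\infty)\asymp M(F_n)=O(n^{-\alpha})$.
\end{cor}

\begin{proof}
Write $A_n=E_nAE_n^{\top}$, with $A=\operatorname{diag}(a_m)$ and $(E_n)_{im}=e_m(i/n)/\sqrt n$. The rank is at most $q$, so $\eps(F_n)=0$. Comparing Riemann sums with integrals gives $E_n^\top E_n=I+O(n^{-\alpha})$. Hence $\Tr A_n^r=\Tr(AE_n^\top E_n)^r=\sum_ma_m^r+O(n^{-\alpha})$ for each $r$, and Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{The generalized Rosenblatt distribution at the critical corner}

Fix $\rho\in(0,1)$. For small $\delta>0$, put $\delta_1=\delta$, $\delta_2=\delta/\rho$ and $\gamma_i=-\frac12-\delta_i$. Let $F_\delta$ be the double Wiener--It\^o integral of the kernel
\[
(x_1,x_2)\longmapsto\int_0^1(y-x_1)_+^{\gamma_1}(y-x_2)_+^{\gamma_2}\,dy,
\]
normalized to unit variance. Bai and Taqqu \cite[Theorem 2.4]{BT} proved that, as $\delta\to0$, $F_\delta$ converges in law to
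\[
Y_\rho=\frac{(r_0+1)\xi_1+(r_0-1)\xi_2}{\sqrt{2r_0^2+2}},\qquad r_0=\frac{2\sqrt\rho}{1+\rho}\in(0,1).
\]
This target is indefinite with $q=2$. In \cite[Section 3.3]{AAPS} it is shown that $M(F_\delta)=O(\delta)$, and hence $\W_2=O(\sqrt\delta)$. In fact the terms of order $\delta$ cancel.

\begin{lem}\label{lem:ros}
As $\delta\to0$, we have $M(F_\delta)\asymp\delta^2$ and $\eps(F_\delta)\asymp\delta$.
\end{lem}

\begin{proof}
Since $\eps^2\le CM$, it suffices to prove $M=O(\delta^2)$ and $\eps\ge c\delta$.

Define $T_i:L^2(0,1)\to L^2(\R)$ by $T_i\phi(x)=\int_0^1(y-x)_+^{\gamma_i}\phi(y)\,dy$. The coefficients of $F_\delta$ are the eigenvalues of $S/\|S\|_{\rm HS}$, where $S=\frac12(T_1T_2^*+T_2T_1^*)$. Put $\sigma_{ij}=\delta_i+\delta_j$. For $y<z$, the kernel of $T_i^*T_j$ is
\[
\int_\R(y-x)_+^{\gamma_i}(z-x)_+^{\gamma_j}\,dx
=\frac{\Gamma(1+\sigma_{ij})\,\Gamma(\frac12-\delta_i)}{\sigma_{ij}\,\Gamma(\frac12+\delta_j)}\,|y-z|^{-\sigma_{ij}} ,
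\]
and for $y>z$ the indices $i,j$ are exchanged. The prefactor is $\sigma_{ij}^{-1}+\log4+O(\delta)$ in both cases. Let $K$ be the operator on $L^2(0,1)$ with kernel $-\log|y-z|$. Then, in Hilbert--Schmidt norm,
\[
T_i^*T_j=(\sigma_{ij}^{-1}+\log4)\,\mathbf 1\otimes\mathbf 1+K+O(\delta).
\]
Let $\Pi=I-\mathbf 1\otimes\mathbf 1$, $v_i=T_i\mathbf 1$ and $U_i=T_i\Pi$. With $c_1=\log4+\langle\mathbf 1,K\mathbf 1\rangle$, we obtain
\begin{equation}\label{eq:gram}
\langle v_i,v_j\rangle=\sigma_{ij}^{-1}e^{c_1\sigma_{ij}+O(\delta^2)},\qquad
\|U_i^*v_j\|=O(1),\qquad
\|U_i^*U_j-\Pi K\Pi\|_{\rm HS}=O(\delta).
\end{equation}
Decompose $S=S_0+S_1$, where
\[
S_0=\tfrac12(v_1\otimes v_2+v_2\otimes v_1),\qquad S_1=\tfrac12(U_1U_2^*+U_2U_1^*).
\]

\emph{The cumulants.} The non-zero eigenvalues of $S_0$ are $\frac12\|v_1\|\|v_2\|(r\pm1)$, where $r=\langle v_1,v_2\rangle/(\|v_1\|\|v_2\|)$ and $\|v_1\|\|v_2\|\asymp1/\delta$. Since $2\sigma_{12}=\sigma_{11}+\sigma_{22}$, the terms containing $c_1$ cancel in $r$, and
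\[
r=\frac{\sqrt{\sigma_{11}\sigma_{22}}}{\sigma_{12}}\,e^{O(\delta^2)}=r_0+O(\delta^2).
\]
By \eqref{eq:gram} and the identity $\|U_1U_2^*\|_{\rm HS}^2=\Tr(U_1^*U_1U_2^*U_2)$, we have $\|S_1\|_{\rm HS}=O(1)$. Likewise $\langle v_i,S_1v_j\rangle=O(1)$.

Expand $\Tr(S_0+S_1)^m$ for $m\ge2$. The terms with at least two factors $S_1$ are $O(\delta^{2-m})$. The term $\Tr(S_0^{m-1}S_1)$ is a combination of products of $m-2$ inner products $\langle v_i,v_j\rangle$ and one factor $\langle v_i,S_1v_j\rangle$, so it is also $O(\delta^{2-m})$. Therefore
\[
\frac{\Tr S^m}{(\Tr S^2)^{m/2}}=\frac{(r_0+1)^m+(r_0-1)^m}{(2r_0^2+2)^{m/2}}+O(\delta^2),
\]
which gives $M(F_\delta)=O(\delta^2)$.

\emph{The remainder.} Let $\mathfrak s_k$ denote the $k$th largest singular value. Since $S_0$ has rank two,
\[
\mathfrak s_3(S)\ge\mathfrak s_5(S_1)\ge\mathfrak s_5(U_1^*S_1U_1)/\|U_1\|^2 .
\]
By \eqref{eq:gram}, $\|U_1\|=O(1)$ and $U_1^*S_1U_1\to(\Pi K\Pi)^2$ in norm. The self-adjoint operator $K$ maps $L^2$ into $L^\infty$. If it had finite rank, its kernel would therefore be bounded, which it is not. So $\Pi K\Pi$ has infinite rank, and $\mathfrak s_3(S)\ge c$ for small $\delta$. Finally $\eps(F_\delta)\ge\mathfrak s_3(S)/\|S\|_{\rm HS}\ge c\delta$.
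\end{proof}

Theorem~\ref{thm:main}(ii) and Proposition~\ref{prop:omega} now give the exact rates.

\begin{cor}\label{cor:ros}
As $\delta\to0$,
\[
\W_1(F_\delta,Y_\rho)\asymp\delta^2\log\frac1\delta,\qquad
\W_p(F_\delta,Y_\rho)\asymp\delta^{1+\frac1p}\Big(\log\frac1\delta\Big)^{\frac1p-1}\quad(p>1).
\]
\end{cor}

\begin{rem}
For this limit, \cite[Theorem 1.5]{AET} states that $d_2(F_\delta,Y_\rho)\asymp\delta$. Since $d_2\le\W_1$, Corollary~\ref{cor:ros} shows that the lower half of that statement cannot hold, the reason being the cancellation in Lemma~\ref{lem:ros}. The general result \cite[Theorem 1.1]{AET} is not affected. Combined with Lemma~\ref{lem:ros}, it gives $d_2(F_\delta,Y_\rho)\asymp\delta^2$.
\end{rem}

\end{document}
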